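\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{df}{Definition}[section]
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Passive tracer in a random flow with a large mean:\\ the limit theorem up to exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a particle carried by a steady flow $v+\delta F(x)$ in $\R^d$, $d\ge2$. Here $v$ is a unit vector and $F$ is an isotropic, incompressible Gaussian field with a power-law spectrum of exponent $\al<1$ and a smooth ultraviolet cut-off. The deviation $y(t)=X(t)-vt$ is known to become of order one at a time that is a negative power of $\delta$. We show that its Gaussian description lasts exponentially longer. If $T\to\infty$ and $\log T=o(\delta^{-2})$, then the normalized process $y(Tt)$ converges, with all its moments, to a fractional Brownian motion when $\al>1/2$ and to a Brownian motion when $\al\le1/2$. The condition $\log T=o(\delta^{-2})$ is also necessary for this conclusion. In addition, we obtain the mean square displacement, with an error bound, for all $1\le T\le\exp(c\delta^{-2})$.
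\end{abstract}

\section{Introduction}

A tracer in a steady random flow with a dominant mean moves according to
\begin{equation}\label{ode}
\frac{dX}{dt}=v+\delta F(X),\qquad X(0)=0,
\end{equation}
where $|v|=1$, $\delta\ll1$, and $F$ is a homogeneous, centered, divergence-free random field. The quantity of interest is the deviation $y(t)=X(t)-vt$. For strongly mixing fields, Kesten and Papanicolaou \cite{kp} proved that $y(t/\delta^2)$ converges to a Brownian motion whose covariance is given by the Taylor--Kubo formula.

Komorowski and Ryzhik \cite{kr1} considered Gaussian fields with the covariance
\begin{equation}\label{spec}
R(x)=\int_{\R^d}e^{ik\cdot x}\hat R(k)\,dk,\qquad
\hat R(k)=\frac{a(|k|)}{|k|^{2\al+d-2}}\,\Gamma(k),\qquad \Gamma(k)=I-\frac{k\otimes k}{|k|^2},
\end{equation}
where $\al<1$ and $a$ is a cut-off with $a(0)=1$. The Taylor--Kubo integral then diverges for $\al\ge1/2$. Their main theorems locate the time at which $\E|y|^2$ becomes of order one: it is $\delta^{-2}$ for $\al<1/2$ and $\delta^{-1/\al}$ for $\al>1/2$. The bounds lose an arbitrarily small power of $\delta$, and the lower bounds hold in the Ces\`aro sense. For $\al>1/2$ they also derived a fractional Brownian limit formally. In \cite{kr2} they proved it for a suitably regularized scaling limit of the trajectory.

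For time-dependent flows, Brownian and fractional Brownian limits were obtained by Fannjiang and Komorowski \cite{fk1,fk2,fk3}. The introduction of \cite{k26} gives a recent account of that subject. As far as we know, the limit theorems available for the steady flow \eqref{spec} all concern the first time scale on which $y$ is non-trivial. On that scale the tracer has moved only a bounded distance from the line $vt$.

In this paper we determine how long the Gaussian behavior persists. Set
\begin{equation}\label{sigma}
H=\max\{\al,1/2\},\qquad
\sigma(t)^2=\begin{cases}t,&\al<1/2,\\ t(1+\log t),&\al=1/2,\\ t^{2\al},&\al>1/2,\end{cases}\qquad t\ge1 .
\end{equation}
Suppose that $T_\delta\to\infty$ as $\delta\to0$. We prove that $y(T_\delta t)/(\delta\sigma(T_\delta))$ converges, with all moments, to a fractional Brownian motion with the Hurst exponent $H$ \emph{if and only if}
\begin{equation}\label{window}
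\delta^2\log T_\delta\to0 .
\end{equation}
This holds for all $\al<1$ and $d\ge2$. It covers the scales of \cite{kp,kr1,kr2}, every power of $1/\delta$, and times such as $\exp(\delta^{-1.99})$. We also show that, for $1\le T\le\exp(c\delta^{-2})$,
\begin{equation}\label{msd}
\E|y(T)|^2=\delta^2\,\E\Big|\int_0^TF(vs)\,ds\Big|^2\,\Big[1+O\Big(\delta\sqrt{\log(T/\delta)}+\delta^\beta\Big)\Big],
\end{equation}
where $\beta=\min\{1,2/H-2\}>0$. Thus the bounds of \cite{kr1} are replaced by an asymptotic formula, with no time averaging, and the critical case $\al=1/2$ is included. One of our hypotheses is stronger than in \cite{kr1}: the cut-off must be smooth, whereas there it is only bounded, measurable and continuous at zero.

The obstruction at exponentially long times comes from the rare places where the fluctuation cancels the mean flow. Trapping in planar flows with a mean was studied in \cite{aea}.

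The proof uses neither correctors nor diagrams. We split the field into independent pieces and recenter each piece at the tracer. Recentering an environment at the particle is a classical device; see \cite{kop} for flows that are finitely dependent in time. We compute the joint law of all the recentered pieces by an argument of Kac--Rice type \cite{aw}, and find it to be conditionally log-concave. It is then analyzed with the Brascamp--Lieb inequality \cite{bl}, a two-scale argument in the spirit of \cite{or}, and Stein's identity \cite{stein}.

The paper is arranged as follows. Section \ref{sec:formal} explains the change of variables informally, and Section \ref{sec:main} states the results. The main estimate is proved in Section \ref{sec:est}. The limit theorem and its optimality are proved in Section \ref{sec:limit}. Section \ref{sec:det} contains the bounds on a determinant used in Section \ref{sec:est}. The decomposition of the field is constructed in the Appendix.

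\section{A formal change of variables}\label{sec:formal}

This section is motivation only. Take $v=e_1$ and use $x_1$ as time. Let $V_n$ be the increment of $y$ between the planes $x_1=n$ and $x_1=n+1$, and let $z_n$ be the transversal position at $x_1=n$. One cannot hope to bound the derivative of $z_n$ with respect to the field for large $n$, since nearby trajectories are expected to separate exponentially when $d\ge3$.

Write $F=\sum_if_i$, with independent pieces $f_i$ located just downstream of planes $x_1=r_i$. Let $g_i$ be $f_i$ shifted transversally by $z_{r_i}$. In terms of $g=(g_i)$, the increment $V_n$ depends on the trajectory only through the differences $z_n-z_{r_i}$. This gives an equation $V=G(V,g)$ which is a contraction, uniformly in the length of the trajectory. Its solution depends on $g$ in a stable way.

For a deterministic $V$ the shifts preserve the Gaussian law $\gamma$ of the pieces. In the original variables the equation for $V$ is triangular, with Jacobian one. Hence, with $\delta_0$ the Dirac mass,
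\[
\E\,\Psi(g)=\int\!\!\int\Psi(g)\,\delta_0\big(V-G(V,g)\big)\,dV\,\gamma(dg)=\int\frac{\Psi(g)\,\gamma(dg)}{\det(I-\partial_VG)} .
\]
If every piece vanished upstream of its plane, the determinant would be one. This cannot be arranged when $a$ has compact support, because the pieces are then analytic. However, the Hessian of the logarithm of the determinant is small in the directions of the small-scale pieces. The large-scale pieces can be made so small upstream that their marginal law remains essentially Gaussian. These two facts will be enough.

\section{The main results}\label{sec:main}

\subsection*{Preliminaries}

{\bf The random field.} Let $d\ge2$, $\al<1$ and, without loss of generality, $v=e_1$. We write $x=(x_1,x^\perp)$. The field $F$ is centered and Gaussian with the covariance \eqref{spec}, and we assume throughout that
\begin{equation}\label{hyp}
a\ge0,\qquad a(0)=1,\qquad k\mapsto a(|k|)^{1/2}\ \text{ is a Schwartz function on }\R^d .
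\end{equation}
Compactly supported cut-offs are allowed. Constants $c,C>0$ may depend on $d$, $\al$, $a$ and on the order $p$ of the moment considered, but not on $\delta$ or $T$.

The realizations of $F$ are smooth and grow sublinearly, so \eqref{ode} has a global solution. By incompressibility, the field $F(X(t)+\cdot)$ is a stationary process in $t$ \cite{ps}. Therefore $y$ has stationary increments, and
\begin{equation}\label{stat}
\E\,y(t)=0,\qquad \|y(t)\|_{L^p}\le C\delta t .
\end{equation}

\noindent{\bf The Gaussian model.} Define $Y(t)=\int_0^tF(vs)\,ds$ and $\Sigma(t)=\E[Y(t)\otimes Y(t)]$.

\begin{lemma}\label{lem:cov}
As $t\to\infty$, the matrix $\Sigma(t)/\sigma(t)^2$ converges to
\[
D=\begin{cases}
2\pi\displaystyle\int_{\R^{d-1}}\hat R(0,l)\,dl,&\al<1/2,\\[3mm]
2\pi\displaystyle\int_{\mathbb S^{d-2}}\Gamma(0,\omega)\,d\omega,&\al=1/2,\\[3mm]
\displaystyle\int_{\R^d}\frac{4\sin^2(k_1/2)}{k_1^2}\,\frac{\Gamma(k)\,dk}{|k|^{2\al+d-2}},&\al>1/2.
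\end{cases}
\]
Moreover, $\tr\Sigma(t)\ge c\,\sigma(t)^2$ for all $t\ge1$.
\end{lemma}
{\bf Proof.} We have $\Sigma(t)=\int4k_1^{-2}\sin^2(tk_1/2)\hat R(k)\,dk$. For $\al>1/2$, replace $k$ by $k/t$ and use dominated convergence. For $\al\le1/2$, put $\rho(k_1)=\int\hat R(k_1,l)\,dl$, so that
\[
\Sigma(t)=t\int_\R4u^{-2}\sin^2(u/2)\,\rho(u/t)\,du,\qquad\text{while}\quad \int_\R4u^{-2}\sin^2(u/2)\,du=2\pi .
\]
If $\al<1/2$, then $\rho$ is bounded and continuous. If $\al=1/2$, then $\rho(k_1)=\log^+(1/|k_1|)\int_{\mathbb S^{d-2}}\Gamma(0,\omega)\,d\omega+O(1)$. The limits follow. The last claim holds because $\tr D>0$ and $\tr\Sigma$ is positive and continuous. $\Box$

\medskip
For $\al<1/2$ the matrix $D$ is the Taylor--Kubo integral $\int_\R R(vt)\,dt$. Let $B$ be the continuous centered Gaussian process with stationary increments and
\[
\E[B(t)\otimes B(s)]=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big)D .
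\]

\subsection*{The limit theorem and its range of validity}

\begin{thm}\label{thm:limit}
Suppose that $T_\delta\to\infty$ and $\delta^2\log T_\delta\to0$ as $\delta\to0$. Then the processes
\[
y_\delta(t)=\frac{y(T_\delta t)}{\delta\,\sigma(T_\delta)},\qquad t\ge0,
\]
converge weakly in $C([0,\infty);\R^d)$ to $B$. All moments of their finite-dimensional distributions converge as well.
\end{thm}

In particular, $y(T_\delta t)$ itself converges to $B(t)$ for $T_\delta=\delta^{-2}$ when $\al<1/2$, for $T_\delta=\delta^{-2}/(2\log\delta^{-1})$ when $\al=1/2$, and for $T_\delta=\delta^{-1/\al}$ when $\al>1/2$. The theorem follows from a quantitative comparison with the Gaussian model.

\begin{thm}\label{thm:est}
For each $p\ge2$ there are $c,C>0$ with the following property. Let $0<\delta\le c$ and $1\le T\le\exp(c\delta^{-2})$, and put $\mathfrak e=\delta\sqrt{\log(T/\delta)}+\delta^\beta$. Then
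\begin{equation}\label{mom}
\|y(t)\|_{L^p}\le C\delta\sigma(T),\qquad 0\le t\le T .
\end{equation}
For finitely many times $t_l\in[0,T]$ and vectors $\xi_l\in\R^d$ with $\sum_l|\xi_l|\le1$, set
\[
\mathcal X=\frac{1}{\delta\sigma(T)}\sum_l\xi_l\cdot y(t_l),\qquad \mathcal Y=\frac1{\sigma(T)}\sum_l\xi_l\cdot Y(t_l).
\]
Then, for all $\theta\in\R$,
\begin{equation}\label{compare}
|\E\mathcal X^2-\E\mathcal Y^2|\le C\mathfrak e,\qquad |\E e^{i\theta\mathcal X}-\E e^{i\theta\mathcal Y}|\le C\mathfrak e\,(1+\theta^2).
\end{equation}
\end{thm}

Together with Lemma \ref{lem:cov}, this gives \eqref{msd}. The next result shows that the time range is optimal.

\begin{thm}\label{thm:sharp}
(i) If $\limsup_{\delta\to0}\delta^2\log T_\delta>0$, then $\limsup_{\delta\to0}\E|y_\delta(1)|^p=\infty$ for all sufficiently large $p$.

(ii) If $d=2$, there is $C>0$ such that $\E|y_\delta(1)|^2\to\infty$ whenever $T_\delta\ge\exp(C\delta^{-2})$.
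\end{thm}

Theorem \ref{thm:sharp} concerns moments. We make no claim about convergence in law when \eqref{window} fails.

\section{The proof of Theorem \ref{thm:est}}\label{sec:est}

Fix $p$ and a large number $A\ge1$, and set
\[
N=\lceil2T\rceil,\qquad \varrho=A\sqrt{\log(T/\delta)},\qquad \eps=\delta\varrho,\qquad q=e^{-c_0\varrho^2}=(\delta/T)^{c_0A^2}.
\]
The small constant $c_0$ is fixed in the proofs of Lemma \ref{lem:gauss} and Proposition \ref{prop:law}. It does not depend on $A$, nor do the other constants in the estimates below. We shall meet finitely many error terms bounded by $C(T/\delta)^Cq^{1/(2p)}$, and we choose $A$ so large that each is at most $C\delta^2$. We then choose the constant $c$ in the theorem so that $\eps$ is as small as required. Note that $\delta\le\eps$.

\subsection*{The recentered field}

{\bf The pieces.} Let $I$ be the set of triples $i=(\iota,j,m)$ with $\iota\in\{0,1\}$, $j\in\{0,1,\dots\}$ and $m\in\mathbb Z$. The piece with the index $i$ has length scale $2^j$ and is located near $x_1=m2^j$. For an integer $n$ put
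\[
\lambda_{i,n}=1+\big|m-\lfloor2^{-j}n\rfloor\big|,\qquad L_{i,n}=2^j\lambda_{i,n}.
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:dec}
The field can be realized as $F=\sum_{i\in I}f_i$, where the $f_i$ are independent, smooth, centered Gaussian fields whose laws are invariant under shifts in $x^\perp$. For every multi-index $\mu$, every $P>0$ and $n\le x_1\le n+1$,
\begin{equation}\label{piece}
\|\partial^\mu f_i(x)\|_{L^2}\le C_{\mu,P}\,2^{j(\al-\iota-1-|\mu|)}\lambda_{i,n}^{-P}.
\end{equation}
There is $c_*>0$ such that the right side may be multiplied by $\exp(-c_*2^{jH})$ when $\iota=0$, $j\ge1$ and $n+1\le(m-2)2^j$.
\end{lemma}

From now on $0\le n<N$. Let $r_i$ be the point of $\{0,\dots,N\}$ nearest to $(m-2)2^j$. Then
\begin{equation}\label{anchor}
|n-r_i|\le3L_{i,n},\qquad\text{and}\qquad r_i>n\ \Longrightarrow\ n+1\le(m-2)2^j .
\end{equation}
The large-scale pieces are those in $I'=\{i:\iota=0,\ 2^j>\delta^{-2/H}\}$, and we set $I''=I\setminus I'$. A pair $(i,n)$ is called \emph{upstream} if $i\in I'$ and $r_i>n$. Define
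\[
w_{i,n}=2^{-j(1-\al)/2}\lambda_{i,n}^{-2},\qquad \Lambda=\exp(c_*\delta^{-2}).
\]
Let $\hat w_{i,n}=w_{i,n}/\Lambda$ for upstream pairs, and $\hat w_{i,n}=w_{i,n}$ otherwise. Observe that $w_{i,n}\le1$ and $\sum_iw_{i,n}\le C$.

\medskip\noindent{\bf The space of configurations.} Consider arrays $g=(g_{i,n})$ of $\R^d$-valued functions of $(s,z)$, where $s\in[0,1]$, $z\in\R^{d-1}$ and $|z|\le N+1$. We require them to be continuous together with their $z$-derivatives up to order eight. Write $g=(g',g'')$ according to whether $i\in I'$ or $i\in I''$, and put
\[
[g]_{i,n}=\max_{|\mu|\le8}L_{i,n}^{|\mu|}\sup|\partial_z^\mu g_{i,n}|,\qquad
\|g'\|=\max_n\sum_{i\in I'}\frac{[g]_{i,n}}{\hat w_{i,n}} .
\]
Define $\|g''\|$ in the same way, and let $\|g\|=\max\{\|g'\|,\|g''\|\}$. The arrays of finite norm form a separable Banach space $E=E'\times E''$. Its open ball of radius $\varrho$ about zero is denoted by $\cB=\cB'\times\cB''$. We shall also use
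\[
|g|_n=\sum_{i\in I}[g]_{i,n}\le2\|g\|,\qquad |g|_*=\Big(\sum_n|g|_n^2\Big)^{1/2}.
\]

For $V=(V_0,\dots,V_{N-1})\in(\R^d)^N$ let $z_n(V)=\sum_{l<n}V_l^\perp$. Put $Q=\{V:\|V\|_\infty\le1\}$. For $V\in Q$ define the shifted array
\[
(\tau_Vf)_{i,n}(s,z)=f_i\big(n+s,\,z+z_{r_i}(V)\big).
\]
For every deterministic $V$ it has the same Gaussian law $\gamma=\gamma'\otimes\gamma''$. Let $\cH=\cH'\oplus\cH''$ be the Cameron--Martin space of $\gamma$, and set
\[
\kappa=\sigma(T)/\sqrt T\ge1,\qquad \kappa_0=\min\{\kappa,\delta^{\beta/2-1}\},\qquad\text{so that}\quad\delta^2\kappa_0^2\le\delta^\beta .
\]

\begin{lemma}\label{lem:gauss}
For $h\in\cH$ we have $\|h\|\le C|h|_\cH$ and $|h|_*\le C\kappa|h|_\cH$. For $h\in\cH''$ we have $|h|_*\le C\kappa_0|h|_\cH$. Almost surely $V\mapsto\tau_Vf$ is a continuous map from $Q$ to $E$, and
\begin{equation}\label{good}
\P\Big[\sup_{V\in Q}\|\tau_Vf\|>\varrho/2\Big]\le q .
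\end{equation}
\end{lemma}
{\bf Proof.} Let $s_{i,n}=2^{j(\al-\iota-1)}\lambda_{i,n}^{-4}$, divided by $\Lambda$ if the pair is upstream. Then $\sum_is_{i,n}/\hat w_{i,n}\le C$. The space $\cH$ is the orthogonal sum of the spaces of the individual pieces. Lemma \ref{lem:dec} and \eqref{anchor} give $[h]_{i,n}\le Cs_{i,n}|h_i|_\cH$, and hence $\|h\|\le C|h|_\cH$.

We have $\sum_m\lambda_{i,n}^{-4}\le C$ and $\sum_n\lambda_{i,n}^{-4}\le C\min\{2^j,N\}$. The Cauchy--Schwarz inequality, first in $m$ and then in $(\iota,j)$, yields
\[
|h|_*^2\le C|h|_\cH^2\sum_{\iota,j}2^{2j(\al-\iota-1)}\min\{2^j,N\}\le C\kappa^2|h|^2_\cH .
\]
For $h\in\cH''$ the terms with $\iota=0$ and $2^j>\delta^{-2/H}$ are absent. The remaining terms add up to at most $C\delta^{\beta-2}$.

The supremum in \eqref{good} is bounded by the norm of $\tau_0f$ computed over the larger ball $|z|\le2N+1$. Use that ball in $[\cdot]_{i,n}$ for the rest of the proof. Sobolev's inequality on unit cubes, Gaussian concentration and a union bound over the cubes give $\E[\tau_0f]_{i,n}\le Cs_{i,n}\sqrt{\log N}$. Thus $\sum_i[\tau_0f]_{i,n}/\hat w_{i,n}$ has mean at most $C\sqrt{\log N}$. As above, it is $C$-Lipschitz along the Cameron--Martin space. Gaussian concentration \cite{bog} and a union bound over $n$ prove \eqref{good} when $A$ is large and $c_0$ is small. Continuity in $V$ follows by dominated convergence in the sum over $i$. $\Box$

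\medskip\noindent{\bf The equation for the increments.} Let $\cU$ be the space of $\R^d$-valued functions $u(s,z)$, $s\in[0,1]$, $|z|\le1$, that are continuous together with four $z$-derivatives. For small $u\in\cU$ let $\Phi_s(u)\in\R^d$ solve
\[
\frac{d\Phi_s}{ds}=\frac{u}{1+u_1}\big(s,\Phi_s^\perp\big),\qquad\Phi_0=0 .
\]
This is the equation for the deviation in the flow $v+u$, with $x_1$ used as time. By the implicit function theorem, $u\mapsto\Phi_\cdot(u)\in C([0,1];\R^d)$ is of class $C^3$, with bounded derivatives, on a fixed ball about zero. Also
\begin{equation}\label{Phi}
\Phi_s(0)=0,\qquad D\Phi_s(0)[u]=\int_0^su(s',0)\,ds' .
\end{equation}
For $V\in Q$ and $g\in E$ define
\[
u_n(V,g)(s,z)=\delta\sum_ig_{i,n}\big(s,\,z+z_n(V)-z_{r_i}(V)\big).
\]
For $g\in\cB$ let $G_n(V,g)=\Phi_1(u_n(V,g))$. The reason for these definitions is the identity
\begin{equation}\label{tri}
u_n(V,\tau_Vf)(s,z)=\delta F\big(n+s,\,z+z_n(V)\big),
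\end{equation}
whose right side depends on $V$ only through $V_0,\dots,V_{n-1}$.

The following deterministic bounds are proved in Section \ref{sec:det}.

\begin{prop}\label{prop:det}
Let $\eps$ be small. On $Q\times\cB$ the map $G$ is $C^3$, $\|G\|_\infty\le C\eps\le1/4$, and $\|\partial_VG\|_{\ell^\infty\to\ell^\infty}\le1/2$. Let $V(g)$ be the unique solution of $V=G(V,g)$ in $Q$, and put
\[
J(g)=\log\det\big(I-\partial_VG(V(g),g)\big).
\]
Then $J$ is bounded and of class $C^2$ on $\cB$, and
\begin{equation}\label{J}
|DJ[h]|\le C\delta N\max_n|h|_n,\qquad |D^2J[h,h']|\le C\delta^2|h|_*|h'|_* .
\end{equation}
For $t=n+s$ with $0\le s<1$, define
\[
Z_t(g)=\sum_{l<n}V_l(g)+\Phi_s\big(u_n(V(g),g)\big),\qquad
S_t(g)=\delta\int_0^t\sum_ig_{i,\lfloor r\rfloor}(r-\lfloor r\rfloor,0)\,dr .
\]
Then $|Z_t-Z_{t'}|\le C\eps|t-t'|$, and
\begin{equation}\label{Z}
|S_t(h)|\le C\delta\sqrt N\,|h|_*,\qquad |DZ_t[h]-S_t(h)|\le C\eps\delta\sqrt N\,|h|_* .
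\end{equation}
\end{prop}

Under $\gamma$, the linear process $S_t$ has the law of $\delta Y(t)$.

\subsection*{The law of the recentered field}

Let $\Omega$ be the event that there is $V\in Q$ with $\tau_Vf\in\cB$ and $V=G(V,\tau_Vf)$. By \eqref{tri} such a $V$ is unique, and we put $\mathbf g=\tau_Vf$. Then $V=V(\mathbf g)$.

By \eqref{tri} and induction on $n$, on $\Omega$ the tracer crosses the planes $x_1=s$, $0\le s<N$, with $dX_1/dt=1+O(\eps)$. Its deviation at the crossing is $Z_s(\mathbf g)$. Hence $y(t)=Z_{t+y_1(t)}(\mathbf g)$ for $t\le T$. It follows that $|y(t)-Z_t(\mathbf g)|\le C\eps|y(t)|$, and so
\begin{equation}\label{yZ}
|y(t)-Z_t(\mathbf g)|\le C\eps|Z_t(\mathbf g)|\qquad\text{on }\Omega,\quad 0\le t\le T .
\end{equation}

\begin{prop}\label{prop:law}
We have $\P[\Omega,\ \|\mathbf g\|\le\varrho/2]\ge1-q$, and
\begin{equation}\label{law}
\mu(dg):=\P[\Omega,\ \mathbf g\in dg]=e^{-J(g)}\,1_\cB(g)\,\gamma(dg).
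\end{equation}
Moreover, for every $g'\in\cB'$,
\begin{equation}\label{part}
\cZ(g'):=\int_{\cB''}e^{-J(g',g'')}\,\gamma''(dg'')\le1+q .
\end{equation}
\end{prop}
{\bf Proof.} Outside the event in \eqref{good}, the equation $V=G(V,\tau_Vf)$ can be solved recursively in $n$, with $|V_n|\le1/4$. This proves the first claim.

Consider the map $\Xi(V)=V-G(V,\tau_Vf)$ on the open set $O=\{V\in\operatorname{int}Q:\tau_Vf\in\cB\}$. By \eqref{tri} it is injective and $C^1$, and its derivative is triangular with unit diagonal. Let $\psi_\eta$ be a continuous probability density on $(\R^d)^N$ supported in $\{\|\zeta\|_\infty\le\eta\}$, where $\eta<1/4$. Let $\Psi$ be a bounded continuous function on $E$ that vanishes for $\|g\|>\varrho_1$, for some $\varrho_1<\varrho$. Since $\tau_Vf$ has the law $\gamma$ for each $V$, Fubini's theorem gives
\begin{equation}\label{KR}
\E\int_O\Psi(\tau_Vf)\,\psi_\eta(\Xi(V))\,dV=\int_\cB\Psi(g)\int_Q\psi_\eta\big(V-G(V,g)\big)\,dV\,\gamma(dg).
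\end{equation}

On the right side, the equation $V=\zeta+G(V,g)$ has exactly one solution in $Q$ for each $\|\zeta\|_\infty\le1/4$. Changing variables to $\zeta$, we see that the inner integral is at most $2^{dN}$ and tends to $e^{-J(g)}$ as $\eta\to0$.

On the left side, the substitution $\zeta=\Xi(V)$ shows that the integral over $O$ is bounded by $\sup|\Psi|$. On $\Omega$ it tends to $\Psi(\mathbf g)$, because $0$ lies in the open set $\Xi(O)$. Off $\Omega$ it vanishes for small $\eta$. Indeed, otherwise there would be points $V^k$ with $\Xi(V^k)\to0$ and $\|\tau_{V^k}f\|\le\varrho_1$, and a limit point of them would witness $\Omega$. Dominated convergence in \eqref{KR} now gives \eqref{law}.

To prove \eqref{part}, suppose first that all upstream entries of $g'$ vanish. Keep $g'$ fixed, and shift only the pieces $f''=(f_i)_{i\in I''}$. The function $u_n(V,(g',\tau_Vf''))$ again depends only on $V_0,\dots,V_{n-1}$, since the large-scale pieces with $r_i>n$ do not contribute to it. Therefore $V\mapsto V-G(V,(g',\tau_Vf''))$ is injective with Jacobian one on the set where $\tau_Vf''\in\cB''$. The integral over this set of $\psi_\eta$ composed with this map is at most one. Taking expectations and letting $\eta\to0$ as in \eqref{KR}, we get $\cZ(g')\le1$.

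For a general $g'\in\cB'$, deleting the upstream entries changes $g'$ by an array $h$ with $|h|_n\le\varrho/\Lambda$. By \eqref{J}, this changes $J$ by at most $CN/\Lambda$. Since $\Lambda\ge e^{c_*\varrho^2}$, the change is at most $q/2$ if $c_0\le c_*/2$ and $A$ is large. This proves \eqref{part}. $\Box$

\medskip
We now replace $\mu$ by a probability measure whose first marginal is a restricted Gaussian:
\[
\nu(dg)=\frac{1_{\cB'}(g')\,\gamma'(dg')}{\gamma'(\cB')}\cdot\frac{e^{-J(g',g'')}\,1_{\cB''}(g'')\,\gamma''(dg'')}{\cZ(g')} .
\]
We know that $\int_{\cB'}\cZ\,d\gamma'\ge1-q$, that $\cZ\le1+q$, and that $\gamma'(\cB')\ge1-q$. Consequently,
\begin{equation}\label{TV}
\int|d\mu-d\nu|\le4q,\qquad \nu\big[\|g\|>\varrho/2\big]\le5q .
\end{equation}

\subsection*{Concentration}

We use the following form of the Brascamp--Lieb inequality. Let $\gamma_0$ be a centered Gaussian measure on a separable Banach space, and let $\cB_0$ be a ball about zero. Let $J_0$ be a bounded $C^2$ function on $\cB_0$ with $D^2J_0[h,h]\ge-\frac12|h|^2_\cH$ for all Cameron--Martin vectors $h$. If $S$ is a bounded $C^1$ function with $|DS[h]|\le K|h|_\cH$, then under the probability measure proportional to $e^{-J_0}1_{\cB_0}\gamma_0$,
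\begin{equation}\label{BL}
\|S-\E S\|_{L^p}\le C_pK .
\end{equation}
In finite dimensions, \cite{bl} gives the Poincar\'e inequality with the constant $2$, and this implies \eqref{BL} \cite[Section 3.1]{led}. In general, expand the Gaussian vector in an orthonormal basis of $\cH$ and condition on all coordinates except the first $k$. The sections of $\cB_0$ are convex, so the finite-dimensional bound applies. As $k\to\infty$, the conditional mean of $S$ tends to $\E S$ by backward martingale convergence and the zero-one law.

\begin{lemma}\label{lem:conc}
Let $S$ be a $C^1$ function on $\cB$ with $|DS[h]|\le K|h|_*$, and let $\bar S=\E_\nu[S\,|\,g']$. Then
\[
\|S-\bar S\|_{L^p(\nu)}\le CK\kappa_0,\qquad\|S-\E_\nu S\|_{L^p(\nu)}\le CK\kappa .
\]
If $S$ depends only on $g''$, then $\|\bar S-\E_\nu S\|_{L^p(\nu)}\le CK\kappa\delta^\beta$.
\end{lemma}
{\bf Proof.} By \eqref{J} and Lemma \ref{lem:gauss}, $|D^2J[h,h]|\le C\delta^\beta|h|_\cH^2$ for $h\in\cH''$. So \eqref{BL} applies conditionally on $g'$, and gives the first bound. For $h\in\cH'$, differentiation under the integral gives
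\[
D\bar S[h]=\E_\nu\big[DS[h]\,\big|\,g'\big]-\operatorname{Cov}_\nu\big(S,\,DJ[h]\,\big|\,g'\big).
\]
The first term is at most $CK\kappa|h|_\cH$, and it vanishes if $S$ depends only on $g''$. In the second term, apply the conditional inequality \eqref{BL} to both $S$ and $DJ[h]$. By \eqref{J}, the covariance is at most
\[
CK\kappa_0\cdot\delta^2\kappa\kappa_0|h|_\cH\le CK\kappa\delta^\beta|h|_\cH .
\]
It remains to apply \eqref{BL} to $\bar S$ under the first marginal of $\nu$, with $J_0=0$. $\Box$

\medskip
Since $\sqrt N\kappa\le C\sigma(T)$, Lemma \ref{lem:conc} and \eqref{Z} show that
\begin{equation}\label{conc}
\|Z_t-\E_\nu Z_t\|_{L^p(\nu)}\le C\delta\sigma(T),\qquad
\|(Z_t-S_t)-\E_\nu(Z_t-S_t)\|_{L^p(\nu)}\le C\eps\delta\sigma(T).
\end{equation}

The mean of $Z_t$ is controlled by incompressibility. By \eqref{TV}, on an enlarged probability space there is an array $g$ with the law $\nu$ which equals $\mathbf g$ on a subset of $\Omega$ of probability at least $1-5q$. Off this subset we use $|Z_t|\le CT$, \eqref{stat} and H\"older's inequality. On it we use \eqref{yZ}. This gives
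\[
\|y(t)-Z_t(g)\|_{L^p}\le C\eps\|Z_t(g)\|_{L^p}+C\delta^2\le C\eps\,|\E_\nu Z_t|+C\eps\delta\sigma(T).
\]
As $\E y(t)=0$, the left side is at least $|\E_\nu Z_t|$. For small $\eps$ we conclude that $|\E_\nu Z_t|\le C\eps\delta\sigma(T)$. With \eqref{conc}, this proves \eqref{mom}, and also
\begin{equation}\label{yS}
\big\|y(t)-\big(S_t(g)-\E_\nu S_t\big)\big\|_{L^p}\le C\eps\delta\sigma(T),\qquad0\le t\le T .
\end{equation}

\subsection*{The Gaussian approximation}

Consider the linear functional
\[
\cL(g)=\frac1{\delta\sigma(T)}\sum_l\xi_l\cdot S_{t_l}(g)=\cL'(g')+\cL''(g'').
\]
By \eqref{Z}, $|\cL(h)|\le C|h|_*/\kappa$. Let $b'$ and $b''$ be the variances of $\cL'$ and $\cL''$ under $\gamma$. Then $b'+b''=\E\mathcal Y^2\le C$. Put $W=\cL''-\E_\nu[\cL''\,|\,g']$. By symmetry, $\E_\nu\cL'=0$. Lemma \ref{lem:conc}, applied to $\cL''$, and \eqref{yS} give
\begin{equation}\label{XW}
\|W\|_{L^2}\le C,\qquad\|\mathcal X-\cL'-W\|_{L^2}\le C(\eps+\delta^\beta).
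\end{equation}
Under $\nu$ the array $g'$ is Gaussian conditioned on an event of probability at least $1-q$. Therefore
\begin{equation}\label{Lprime}
\E_\nu(\cL')^2=b'+O(\delta^2),\qquad\E_\nu e^{i\theta\cL'}=e^{-\theta^2b'/2}+O(\delta^2).
\end{equation}

To treat $W$, let $h_0\in\cH''$ represent $\cL''$, so that $\cL''(h_0)=|h_0|_\cH^2=b''$. Let $\chi$ be a Lipschitz function of $\|g''\|/\varrho$, equal to one for $\|g''\|\le2\varrho/3$ and to zero for $\|g''\|\ge3\varrho/4$. Let $\varphi(g',x)$ be of class $C^1$ in $x$, and abbreviate $\varphi=\varphi(g',W)$. Gaussian integration by parts in the direction $h_0$, at fixed $g'$, gives
\[
\E_\nu\big[\chi\varphi\,(\cL''+DJ[h_0])\big]=\E_\nu\big[b''\chi\,\partial_x\varphi+\varphi\,D\chi[h_0]\big].
\]
On $\cB$ the functions $\cL''$, $W$, $DJ[h_0]$ and $D\chi[h_0]$ are bounded by $CT/\delta$. So, by \eqref{TV}, we can remove $\chi$:
\begin{equation}\label{ibp}
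\Big|\E_\nu\big[\varphi\,(\cL''+DJ[h_0])\big]-b''\,\E_\nu\partial_x\varphi\Big|\le\frac{CqT}{\delta}\sup_\cB\big(|\varphi|+|\partial_x\varphi|\big).
\end{equation}

Write $\cL''+DJ[h_0]=W+\mathcal R+e(g')$, where $e(g')$ is the conditional mean of the left side and $\mathcal R=DJ[h_0]-\E_\nu[DJ[h_0]\,|\,g']$. Lemma \ref{lem:conc} and \eqref{J} give $\|\mathcal R\|_{L^2}\le C\delta^2\kappa_0^2\le C\delta^\beta$. The choice $\varphi=\operatorname{sign}e(g')$ in \eqref{ibp} shows that $\E_\nu|e|\le CqT/\delta$. Hence
\begin{equation}\label{stein}
\big|\E_\nu[\varphi W]-b''\,\E_\nu\partial_x\varphi\big|\le C\delta^\beta\|\varphi\|_{L^2}+\frac{CqT}{\delta}\sup_\cB\big(|\varphi|+|\partial_x\varphi|\big).
\end{equation}

Taking $\varphi=W$ we obtain $\E_\nu W^2=b''+O(\delta^\beta)$. As $\E_\nu[\cL'W]=0$, the first bound in \eqref{compare} follows from \eqref{XW} and \eqref{Lprime}.

Finally, take $\varphi=\exp(i\theta\cL'+iuW)$ and set $\psi(u)=\E_\nu\varphi$. Then \eqref{stein} says that
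\[
|\psi'(u)+ub''\psi(u)|\le C\delta^\beta(1+|u|).
\]
Integrating from $0$ to $\theta$, we get $|\psi(\theta)-e^{-\theta^2b''/2}\psi(0)|\le C\delta^\beta(1+\theta^2)$. Combined with \eqref{XW} and \eqref{Lprime}, this is the second bound in \eqref{compare}. $\Box$

\section{The proofs of Theorems \ref{thm:limit} and \ref{thm:sharp}}\label{sec:limit}

\subsection*{The limit theorem}

Fix $K\ge1$ and apply Theorem \ref{thm:est} with $T=KT_\delta$. Under \eqref{window} it is applicable, for any given $p$, once $\delta$ is small, and $\mathfrak e\to0$. Since $R$ is even and symmetric,
\[
\E[Y(t)\otimes Y(s)]=\tfrac12\big(\Sigma(t)+\Sigma(s)-\Sigma(|t-s|)\big).
\]
By Lemma \ref{lem:cov}, the finite-dimensional distributions of $Y(T_\delta t)/\sigma(T_\delta)$ converge to those of $B$. By \eqref{compare} the same is true for $y_\delta$, and by \eqref{mom} all moments converge.

To prove tightness, use \eqref{mom} with $T=u$ for $1\le u\le KT_\delta$, and \eqref{stat} for $u\le1$. Since $\sigma(u)^2/u$ is non-decreasing and $y$ has stationary increments,
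\[
\E|y_\delta(t)-y_\delta(s)|^4\le C_K|t-s|^2,\qquad s,t\in[0,K].
\]
Kolmogorov's criterion finishes the proof of Theorem \ref{thm:limit}. $\Box$

\subsection*{The breakdown at longer times}

Let $\delta\le1$, and let $\|\cdot\|_{CM}$ be the Cameron--Martin norm of $F$. For a symmetric Borel set $\mathcal K$, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{shift}
\P[F\in\delta^{-1}h+\mathcal K]\ge\exp\big(-\|h\|_{CM}^2/(2\delta^2)\big)\,\P[F\in\mathcal K].
\end{equation}
The field $h^0(x)=-R(x)R(0)^{-1}v$ has a finite Cameron--Martin norm. It satisfies $h^0(0)=-v$ and $\nabla h^0(0)=0$.

\medskip\noindent{\bf Part (i).} Choose $C_0$ so that $\sup_{|x|\le1}|\nabla^2F|\le C_0$ with probability at least $1/2$. For $\eta\in(0,1]$ let $\mathcal K$ be the set of fields that satisfy this bound together with $|F(0)|\le\eta^2$ and $|\nabla F(0)|\le\eta$. By \v Sid\'ak's inequality \cite{sid}, adding a constraint $|\xi|\le r$ on one more coordinate $\xi$ of a centered Gaussian family to such symmetric constraints costs at most the factor $\P[|\xi|\le r]$. Hence $\P[F\in\mathcal K]\ge c\eta^{2d+d^2}$.

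If $F\in\delta^{-1}h^0+\mathcal K$, Taylor's formula gives $|v+\delta F(x)|\le C_1\eta^2$ for $|x|\le\eta$, with some $C_1\ge1$. The tracer then stays in this ball up to the time $1/(C_1\eta)$. Take $\eta=1/(C_1T)$. Then $|y(T)|\ge T-1$ on this event, and \eqref{shift} gives
\[
\E|y(T)|^p\ge c\,(T-1)^p\,T^{-d(d+2)}e^{-C/\delta^2},\qquad T\ge1,
\]
with $c$ and $C$ independent of $p$. Suppose that $\delta^2\log T_\delta\ge c_1>0$ along a sequence. Then $e^{-C/\delta^2}\ge T_\delta^{-C/c_1}$. Also $\sigma(T)\le CT^{H'}$ with $H'=\max\{\al,2/3\}<1$. Thus $\E|y_\delta(1)|^p\to\infty$ along the sequence as soon as $p(1-H')>d(d+2)+C/c_1$.

\medskip\noindent{\bf Part (ii).} Let $d=2$ and $h^1(x)=\E[F(x)\operatorname{curl}F(0)]$. This field has a finite Cameron--Martin norm and vanishes at zero. By isotropy and incompressibility, $\nabla h^1(0)$ is a multiple of the rotation by $\pi/2$. The multiple is non-zero because $\operatorname{curl}h^1(0)=\E|\operatorname{curl}F(0)|^2$.

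Normalize all stream functions to vanish at the origin. The stream function of $v+h^0+h^1$ has a non-degenerate extremum there. So its absolute value is at least $c_2r^2$ on some circle $|x|=r\le1$. A divergence-free perturbation of size less than $c_2r$ on the disc cannot make it vanish on that circle. The tracer moves on the zero level of the stream function, so it never reaches the circle. Apply \eqref{shift} with $h=h^0+h^1$ and $\mathcal K=\{\sup_{|x|\le r}|F|<c_2r\}$, which has positive probability. We obtain
\[
\E|y(T)|^2\ge c\,e^{-C/\delta^2}(T-1)^2,\qquad T\ge1 .
\]
Since $\sigma(T)\le CT^{H'}$, the claim follows. $\Box$

\section{The proof of Proposition \ref{prop:det}}\label{sec:det}

\subsection*{The derivatives of $G$}

Extend sequences $U\in(\R^d)^N$ by zero, and set
\[
(\cM U)_n=\sup_{L\ge1}\frac1L\sum_{|l-n|\le3L}|U_l|,\qquad
(\cA U)_n=\sum_i\frac{w_{i,n}}{L_{i,n}}\sum_{|l-n|\le3L_{i,n}}|U_l| .
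\]
By the Hardy--Littlewood theorem, $\cM$ is bounded on $\ell^2$ and $\ell^\infty$. The substitution $m\mapsto m+\lfloor2^{-j}n\rfloor$ shows that $\cA U$ is the convolution of $|U|$ with a fixed kernel of mass at most $7\sum_iw_{i,n}\le C$. Hence $\cA$ is bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$.

Each differentiation of the $i$-th term of $u_n$ in a direction $U$ produces two factors. The first is one more $z$-derivative of $g_{i,n}$, which gains $L_{i,n}^{-1}$ by the definition of $[\cdot]_{i,n}$. The second is $z_n(U)-z_{r_i}(U)$, which is at most $\sum_{|l-n|\le3L_{i,n}}|U_l|$ by \eqref{anchor}. Therefore, for $h\in E$ and $0\le k\le4$,
\begin{equation}\label{u1}
\big\|\partial_V^ku_n(V,h)[U^1,\dots,U^k]\big\|_\cU\le C\delta|h|_n\prod_{l=1}^k(\cM U^l)_n .
\end{equation}
For $g\in\cB$ we have $\delta[g]_{i,n}\le\eps w_{i,n}$, and so $\|u_n(V,g)\|_\cU\le C\eps$ and
\begin{equation}\label{u2}
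\|\partial_Vu_n(V,g)[U]\|_\cU\le C\eps(\cA U)_n,\qquad
\|\partial^2_Vu_n(V,g)[U,U']\|_\cU\le C\eps(\cA U)_n\|U'\|_\infty .
\end{equation}
The map $u_n$ is linear in $g$, so \eqref{u1} shows that it is $C^3$ in $(V,g)$. By the chain rule $G$ is $C^3$, $|G_n|\le C\eps$, and
\begin{align}
&|\partial_VG_n[U]|\le C\eps(\cA U)_n,\qquad|\partial_V^2G_n[U,U']|\le C\eps(\cA U)_n\|U'\|_\infty,\label{G1}\\
&\big|D^kG_n[(U^1,h^1),\dots,(U^k,h^k)]\big|\le C\prod_{l=1}^k\big((\cM U^l)_n+\delta|h^l|_n\big),\qquad1\le k\le3.\label{G2}
\end{align}
For small $\eps$, \eqref{G1} shows that $\partial_VG$ has norm at most $1/2$ on $\ell^1$, $\ell^2$ and $\ell^\infty$. So $V(g)$ exists, is unique, is $C^3$ in $g$, and satisfies $\|V(g)\|_\infty\le C\eps$.

Put $M(g)=\partial_VG(V(g),g)$ and $P=(I-M)^{-1}$. The matrix $P$ has norm at most $2$ on the same three spaces. The eigenvalues of $M$ have modulus at most $1/2$, so $J$ is well defined and $|J|\le dN\log2$.

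\subsection*{The derivatives of the fixed point}

Let $\dot V=DV[h]$, $\dot V'=DV[h']$ and $\ddot V=D^2V[h,h']$. Then
\[
\dot V=P\,\partial_gG[h],\qquad\ddot V=P\,D^2G\big[(\dot V,h),(\dot V',h')\big].
\]
Set $\pi_n(h)=(\cM\dot V)_n+\delta|h|_n$. From \eqref{G2} we obtain
\begin{equation}\label{pi}
\|\pi(h)\|_2\le C\delta|h|_*,\qquad\|\pi(h)\|_\infty\le C\delta\max_n|h|_n,\qquad\|\ddot V\|_1\le C\|\pi(h)\|_2\|\pi(h')\|_2 .
\end{equation}

\subsection*{The determinant}

For a matrix $K$ acting on $(\R^d)^N$ let $\rho_n(K)=\sup\{|(KU)_n|:\|U\|_\infty\le1\}$. The columns of $P$ are bounded in $\ell^\infty$, and the $\ell^2$ norm of a row is at most its $\ell^1$ norm. Hence
\begin{equation}\label{trace}
|\tr(PK)|=|\tr(KP)|\le C\sum_n\rho_n(K),\qquad\|K\|_{HS}^2\le C\sum_n\rho_n(K)^2 .
\end{equation}
Differentiating $M$, we find
\begin{align*}
DM[h]\,U&=D^2G\big[(\dot V,h),(U,0)\big],\\
D^2M[h,h']\,U&=D^3G\big[(\dot V,h),(\dot V',h'),(U,0)\big]+\partial_V^2G[\ddot V,U].
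\end{align*}
By \eqref{G1} and \eqref{G2},
\[
\rho_n(DM[h])\le C\pi_n(h),\qquad\rho_n(D^2M[h,h'])\le C\pi_n(h)\pi_n(h')+C(\cA\ddot V)_n .
\]
Now $DJ[h]=-\tr(P\,DM[h])$, and
\[
D^2J[h,h']=-\tr\big(P\,D^2M[h,h']\big)-\tr\big(P\,DM[h']\,P\,DM[h]\big).
\]
The last trace is at most $4\|DM[h]\|_{HS}\|DM[h']\|_{HS}$ in absolute value. Both bounds in \eqref{J} follow from \eqref{pi}, \eqref{trace} and the boundedness of $\cA$ on $\ell^1$.

\subsection*{The deviation}

The Lipschitz bound on $Z_t$ follows from $\|u_n\|_\cU\le C\eps$. The first bound in \eqref{Z} is the Cauchy--Schwarz inequality. For the second, note that the derivative of $u_n(V(g),g)$ in the direction $h$ is
\[
\dot u_n=\partial_Vu_n(V,g)[\dot V]+u_n(V,h),\qquad\text{with}\quad\|\dot u_n\|_\cU\le C\pi_n(h).
\]
By \eqref{Phi} and the bound on $D^2\Phi$, the quantity $D\Phi_s(u_n)[\dot u_n]$ differs from $\int_0^s\dot u_n(s',0)\,ds'$ by at most $C\eps\pi_n(h)$. Since $\|V\|_\infty\le C\eps$, we have $|z_n(V)-z_{r_i}(V)|\le C\eps L_{i,n}$. Together with \eqref{u2}, this gives
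\[
\Big|\dot u_n(s,0)-\delta\sum_ih_{i,n}(s,0)\Big|\le C\eps(\cA\dot V)_n+C\eps\delta|h|_n\le C\eps\pi_n(h).
\]
Recall that $V_n=\Phi_1(u_n)$. Summing over $n$ and using \eqref{pi}, we conclude that
\[
|DZ_t[h]-S_t(h)|\le C\eps\sum_n\pi_n(h)\le C\eps\delta\sqrt N\,|h|_* .\qquad\Box
\]

\appendix
\section{The decomposition of the field}

We prove Lemma \ref{lem:dec}. The construction is a variant of the usual finite range decomposition of a power law; see, for instance, \cite{bau}.

\medskip\noindent{\bf Splitting the cut-off.} The function $a(|k|)$ is smooth and even. So there are $A_0,k_0>0$ with $4A_0k_0^2\le1$ and $a(|k|)\ge1-A_0|k|^2$ for $|k|\le k_0$. Let $\chi_0$ be a radial function of the Gevrey class of order $1/H>1$, compactly supported in $\{|k|<k_0\}$, with $0\le\chi_0\le1$ and $\chi_0=1$ near zero. Put
\[
b_0(k)=\chi_0(k)e^{-2A_0|k|^2},\qquad b_1(k)=|k|^{-1}\big(a(|k|)-b_0(k)^2\big)^{1/2}.
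\]
As $b_0$ is a compactly supported Gevrey function, its inverse Fourier transform satisfies $|\check b_0(x)|\le C\exp(-c|x|^H)$.

On the ball $|k|\le k_0$ we have $b_0^2\le1-2A_0|k|^2$, and hence $a-b_0^2\ge A_0|k|^2$. A smooth radial function is a smooth function of $|k|^2$ \cite{whi}, and $a-b_0^2$ vanishes at zero. So $b_1^2$ is smooth and positive in this ball. Off the support of $\chi_0$ we have $b_1=a^{1/2}/|k|$. Thus $b_1$ is a Schwartz function, and
\[
\hat R(k)=\sum_{\iota=0,1}b_\iota(k)^2\,|k|^{2-2(\al-\iota)-d}\,\Gamma(k).
\]

\noindent{\bf Splitting the scales.} Let $\phi_0\ne0$ be a real, smooth, radial function supported in the unit ball. Fix an integer $l\ge1$ with $4l+2\al+d>4$. Define a matrix-valued function $\phi$ by $\hat\phi(k)=|k|^{2l}\Gamma(k)\hat\phi_0(k)$. Since $|k|^{2l}\Gamma(k)$ is a homogeneous polynomial, $\phi$ is smooth and supported in the unit ball. By scaling,
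\[
\int_0^\infty L^{2(\al-\iota)+d-2}\,\hat\phi(Lk)^2\,\frac{dL}L=C_\iota\,|k|^{2-2(\al-\iota)-d}\,\Gamma(k),\qquad0<C_\iota<\infty .
\]
Set $\phi_L=L^{-d}\phi(\cdot/L)$ and $K_{\iota,L}=c_\iota L^{\al-\iota-1+d/2}\,\check b_\iota*\phi_L$. Let $W_0,W_1$ be independent $\R^d$-valued white noises on $\R^d\times(0,\infty)$ with the intensity $dx\,dL/L$. For suitable constants $c_\iota$, the field
\[
\sum_\iota\int K_{\iota,L}(x-x')\,W_\iota(dx',dL)
\]
has the covariance $R$. For $i=(\iota,j,m)$, let $f_i$ be the part of the $\iota$-th integral in which $m2^j\le x_1'<(m+1)2^j$, and $2^{j-1}<L\le2^j$ if $j\ge1$, or $0<L\le1$ if $j=0$. These fields are independent, and their laws are invariant under transversal shifts.

\medskip\noindent{\bf The bounds.} For $L\ge1$, placing the derivatives on $\phi_L$ gives
\[
|\partial^\mu K_{\iota,L}(x)|\le CL^{\al-\iota-1-d/2-|\mu|}\int_{|x'-x|\le L}|\check b_\iota(x')|\,dx'\le CL^{\al-\iota-1-d/2-|\mu|}(1+|x|/L)^{-P}
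\]
for every $P$. If $\iota=0$, $L\le2^j$ and $|x|\ge2^{j+1}$, then $|x'|\ge|x|/2\ge2^j$ in the integral. The decay of $\check b_0$ then provides the additional factor $\exp(-c_*2^{jH})$.

For $L\le1$, the function $\phi_L$ is $L^{2l}$ times a differential operator of order $2l$ applied to $L^{-d}\phi_0(\cdot/L)$. Placing all derivatives on $\check b_\iota$ gives
\[
|\partial^\mu K_{\iota,L}(x)|\le CL^{2l+\al-\iota-1+d/2}(1+|x|)^{-P}.
\]
By the choice of $l$, this power of $L$ is square integrable on $(0,1]$ with respect to $dL/L$.

Finally, let $n\le x_1\le n+1$ and $m2^j\le x_1'<(m+1)2^j$. Then $1+2^{-j}|x_1-x_1'|\ge\lambda_{i,n}/2$. If also $n+1\le(m-2)2^j$, then $|x-x'|\ge2^{j+1}$. Integrating the squares of the kernel bounds over the region that defines $f_i$ proves \eqref{piece} and its improved form. These estimates and Sobolev's inequality also show that $\sum_if_i$ converges almost surely, locally uniformly with all derivatives. $\Box$

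\end{document}
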